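\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\new}{\mathrm{new}}
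\newcommand{\pr}{\mathrm{pr}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\chr}{char}

\title{Unit error terms and a main conjecture for non-critical adjoint $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be the character of an imaginary quadratic field $K$. For every prime $p$ and every Hida family without complex multiplication by $K$, we construct a $p$-adic $L$-function that interpolates $L(1,\ad(f)\otimes\alpha)$ at all arithmetic points. Its error terms never vanish, and all but finitely many are $p$-adic units. This removes the restrictions on the prime, the character and the weights in a theorem of Lee, where the error terms were not controlled. Under additional hypotheses, we prove that a second normalization of this function generates the characteristic ideal of a Selmer group.
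\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f$ be a newform of weight $k\ge2$, and let $K=\Q(\sqrt{-D})$ have discriminant $-D<0$ and quadratic character $\alpha$. Because $\alpha$ is odd, $s=1$ is not a critical point of $L(s,\ad(f)\otimes\alpha)$. Hida \cite{H99} nevertheless proved an algebraicity theorem for this value. The period is the one that Urban \cite{U95} attached to the base change of $f$ in the degree two cohomology of a Bianchi threefold. Tilouine and Urban \cite{TU22} identified the algebraic part, in weight $k<p$, with a congruence number.

Lee \cite{Lee} interpolated these values along a Hida family with coefficients in $\I$. His theorem assumes that $p$ is odd and split in $K$, and that the tame character is $\alpha$ times a power of the Teichm\"uller character $\omega$. It gives an element of $\Frac(\I)$ whose values are known at almost all points of Nebentype exactly $\alpha$, up to error terms $c_P\in\overline{\Q}_p^\times$. He leaves open three problems: to reach the other arithmetic points, to control the $c_P$, and to formulate a main conjecture.

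Since then, Lee and Wu \cite{LW} have studied the untwisted adjoint $p$-adic $L$-function of Bianchi families. Wang \cite{Wang} has extended Lee's construction to definite unitary groups of odd rank $n$, for split $p>n+1$ and irreducible residual representation. He obtains a fractional ideal whose specializations differ from the $L$-values by a congruence number and a control defect. For the standard $L$-function of $\GL_2/\Q$, the model for controlling error terms is \cite{K94}, which uses a Gorenstein-type hypothesis.

\subsection{Main results}

Let $p$ be any prime. Fix $\overline{\Q}_p\simeq\C$ and a sufficiently large $p$-adic ring of integers $\O$. Let $\I$ be a normal domain, finite over $\Lambda=\O[[1+2p\Z_p]]$ and with the same residue field. Let $\mb f$ be a primitive $\I$-adic Hida family of tame level $N$, with character $\chi$ modulo $N$ and weight $\kappa:\Z_p^\times\to\Lambda^\times$.

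An $\O$-algebra map $P:\I\to\overline{\Q}_p$ is \emph{arithmetic} if $P\kappa(t)=t^n\epsilon(t)$ with $n\ge0$ and $\epsilon$ of finite order. Then $\mb f_P$ has weight $k=n+2$ and Nebentype $\chi\epsilon$. Let $\O_P$ be the normalization of $P(\I)$. We write $\sim$ for equality up to a $p$-adic unit.

Let $\alpha_p$ be the $p$-part of $\alpha$, and $\chi_\alpha$ the prime-to-$p$ part of $\alpha\chi$. Let $p^c$ be the conductor of $\alpha_p\epsilon$, and put
\[
\beta_P=\frac{\chi_\alpha(p)p^{k-1}}{a_p(\mb f_P)^2},\qquad
\mc E(P)=\begin{cases}
p\,\dfrac{1-\beta_P}{1-(p\beta_P)^{-1}}&\text{if }c=0,\\[3mm]
p\,\beta_P^{\,c}\displaystyle\sum_{a\bmod p^c}\alpha_p\epsilon(a)e^{-2\pi ia/p^c}&\text{if }c>0.
\end{cases}
\]
The algebraic part $L^\alg(P)$ of $L(1,\ad(\mb f_P)\otimes\alpha)$ is given in Definition \ref{period}.

\begin{main}
Suppose that $\mb f$ does not have complex multiplication by $K$. After a finite unramified extension of $\O$, the following hold.
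\begin{enumerate}
\item There is $\mc L\in\Frac(\I)$, regular at every arithmetic point, such that
\begin{equation}\label{interp}
\mc L(P)=c_P\,\mc E(P)\,L^\alg(P),\qquad c_P\in\overline{\Q}_p^\times,
\end{equation}
for every arithmetic point $P$, and $c_P$ is a $p$-adic unit for all but finitely many $P$.
\item The finite exceptional set is the smallest possible. It consists of the arithmetic points at which $P\mapsto|\mc E(P)L^\alg(P)|_p$ is not locally constant.
\item There is also an element of $\I$ satisfying \eqref{interp} at every arithmetic point, with error terms whose valuations are bounded above and below independently of $P$.
\end{enumerate}
\end{main}

\begin{rem}\leavevmode
\begin{enumerate}
\item The prime $p$ may be split, inert or ramified in $K$, and the residual representation is arbitrary. The remaining hypothesis is necessary: without it the $L$-function has a pole at $s=1$.
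\item In the setting of \cite{Lee}, $\mc E(P)$ is Lee's factor $1-a_p^{-2}p^{k-1}$ multiplied by $p/(1-a_p^2p^{-k})$. The extra term comes from a volume and from the Euler factor at $p$ of the Asai series. Bad Euler factors are set aside in \cite{Lee}, but a statement about units must keep this one.
\end{enumerate}
\end{rem}

For the main conjecture, let $\rho_{\mb f}$ be the Galois representation of $\mb f$, with reduction $\bar\rho$, and let $\ad$ denote trace zero endomorphisms.

\begin{hyp}\leavevmode
\begin{enumerate}[label=(H\arabic*)]
\item $p\ge7$ splits in $K$ and does not divide $h_K\cdot\#(\O_K/ND)^\times$.
\item The image of $\bar\rho$ contains a conjugate of $\SL_2(\F_p)$.
\item The ratio of the two characters in $\bar\rho|_{G_{\Q_p}}$ is not $1$ or $\omega^{\pm1}$.
\item $H^0(K_v,\ad\bar\rho(1))=0$ for all $v\mid ND$.
\end{enumerate}
\end{hyp}

Let $\mc A=\ad\rho_{\mb f}\otimes\alpha\otimes_\I\I^\vee$, where $\vee$ is the Pontryagin dual. Let $\mc A^0\subset\mc A$ come from the endomorphisms that preserve the ordinary line at $p$. Let $\Sigma$ be the set of primes dividing $NDp$, and put
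\[
\Sel=\ker\bigl(H^1(G_{\Q,\Sigma},\mc A)\to H^1(\Q_p,\mc A/\mc A^0)\bigr),\qquad X=\Sel^\vee.
\]
We set $\chr(X)=0$ if $X$ is not torsion.

In Section \ref{6} we show that the eigenspace of $\mb f$ in ordinary cohomology over the full two-variable weight space of $K$ is free of rank one over $\I$. Our evaluation map sends a basis to an element $\mc L^\sharp\in\I$, well defined up to $\I^\times$. Let $\eta_\Q(P)$ and $\eta_K(P)$ be the congruence numbers of $\mb f_P$ and of its base change, as in Section \ref{proof-mc}.

\begin{thm}\label{mc}
Assume \textup{(H1)--(H4)}. There is a non-zero $\mb t\in\I$ such that
\[
(\mc L^\sharp)=\mb t\cdot\chr(X).
\]
At every arithmetic point, $\mc L^\sharp$ satisfies \eqref{interp} with an error term $c_P^\sharp\in\O_P$, possibly zero, and
\begin{equation}\label{exact}
\mc E(P)L^\alg(P)\sim P(\mb t)\frac{\eta_K(P)}{\eta_\Q(P)},\qquad
(c_P^\sharp)=\frac{\eta_\Q(P)}{\eta_K(P)}\Fitt(X\otimes_\I\O_P).
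\end{equation}
The main conjecture $(\mc L^\sharp)=\chr(X)$ holds, with $\mb t$ a unit, in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is squarefree, $\alpha(N)=-1$, and $\mb f$ passes through a newform on $\Gamma_0(N)$ of weight $k<p$;
\item $\mc E(P)L^\alg(P)$ is a unit for at least one arithmetic point $P$.
\end{enumerate}
\end{thm}

\begin{cor}\label{almost-all}
Let $f$ be a non-CM newform of weight $k\ge3$, of any level and character. Then $(\mc L^\sharp)=\chr(X)$ holds for the family through $f$ at all but finitely many ordinary primes of $f$ whose residue characteristic splits in $K$.
\end{cor}

Case (a) is the setting of \cite{TU22}, and \eqref{exact} extends their formula to the whole family. It also explains why two normalizations appear. When $\mb t$ is a unit, $\mc E(P)L^\alg(P)$ only detects congruences with non-base-change forms of characteristic zero. Such forms are expected to be rare \cite{CM}. The function $\mc L^\sharp$ also detects torsion classes and non-parallel weights.

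\subsection{Outline}

Section \ref{2} gives Hida's integral formula for any Nebentype, in the adelic form of \cite{Fli}. We weight the components of the modular curve by a character of the determinant. This character varies analytically, so no auxiliary Hecke character of $K$ has to be chosen.

Section \ref{3} constructs the evaluation map on measures, following \cite{GS93} and \cite{Lee}. Section \ref{4} computes its specializations. Similar twists at $p$ occur in \cite{LoW} and \cite{Wang}.

In Section \ref{5} we express the valuation of the error term through two Fitting ideals of $\I$. These need not be principal. However, the residue fields of arithmetic points have bounded degree, and so a sufficiently general element of an ideal has the same valuation as the ideal at all arithmetic points. This gives the Main Theorem.

Section \ref{6} proves Theorem \ref{mc}. The evaluation map turns out to be a multiple of the Gorenstein trace on the deformation ring over $\Q$. Tate's determinant formula then computes $\mc L^\sharp$.

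\subsection{Further directions}

Three questions are not settled here. We do not know whether the exceptional set in the Main Theorem can be non-empty; it can only contain points where the rank of ordinary cohomology jumps. We do not prove that $X$ is always torsion, which by Theorem \ref{mc} is equivalent to $\mc L^\sharp\ne0$. Finally, we expect $\mb t$ to be a unit under (H1)--(H4) alone.

\section{Preliminaries}\label{2}

\subsection{Bianchi threefolds and local systems}

Let $\Pi_P$ be the base change of $\mb f_P$ to $K$. In a primitive family, the inertial type and the monodromy at each $\ell\ne p$ are constant on arithmetic points. Moreover, only one family passes through $\mb f_P$; see \cite{H86}. Hence $\Pi_P$ is cuspidal for every $P$, and its prime-to-$p$ conductor $\mf n\mid N$ is independent of $P$.

Choose a prime $\ell_0\nmid6NDp$ split in $K$, with $\ell_0\not\equiv\pm1\pmod p$ if $p\ge5$. For $r\ge1$, let $U^{(r)}$ be the group of elements of $U_1(\mf n)\cap U_0(p^r)$ that are trivial modulo $\ell_0$. It is neat. Put
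\[
Y_r=\GL_2(K)\backslash\bigl(\mc H_3\times\GL_2(\A_{K,f})\bigr)/U^{(r)},\qquad Y=Y_1.
\]
The group $\Delta=\GL_2(\O_K/\ell_0)$ acts on $Y_r$. For $p\ge5$ its order is prime to $p$, and the $\Delta$-invariant part of cohomology does not depend on $\ell_0$.

Let $\Sigma_0(p^r)$ be the monoid of matrices $\sm abcd$ over $\O_{K,p}$, invertible over $K\otimes\Q_p$, with $p^r\mid c$ and $d$ a unit. A module over this monoid defines a local system on $Y_r$. Our cochains are invariant under $\GL_2(K)$ and satisfy $\phi(gu)=u_p^{-1}\phi(g)$. We have
\begin{equation}\label{Up}
U_p^r\phi(g)=\sum_{b\in\O_{K,p}/p^r}\gamma_b\,\phi(g\gamma_b),\qquad\gamma_b=\sm{p^r}b01,
\end{equation}
and $e=\lim U_p^{m!}$ is the ordinary projector.

Let $\mathbb T$ be the polynomial algebra on the operators $T_v,S_v$ for $v\nmid NDp\ell_0$ and on $\sum_{\delta\in\Delta}\delta$. Let $\lambda:\mathbb T\to\I$ be the eigensystem of the base change of $\mb f$, with the last operator sent to $\#\Delta$. Put $\lambda_P=P\circ\lambda$.

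As in \cite{Lee}, $V_{n,n}$ is the space of polynomials homogeneous of degree $n$ in each of $(X_1,Y_1)$ and $(X_2,Y_2)$. A matrix acts by substituting $(dX_1-bY_1,-cX_1+aY_1)$ for the first pair, and by its conjugate on the second. Given $P$, choose $r\ge1$ such that $\epsilon$ and $\alpha_p$ are defined modulo $p^r$. Let $V_P$ be the $\Sigma_0(p^r)$-module $V_{n,n}(\O_P)$ twisted by $\epsilon(d\bar d)$, and put
\[
H_P=eH^2_c(Y_r,V_P).
\]
Over $\C$, replacing $\phi(g)$ by $g_p\phi(g)$, for the untwisted action, gives the usual archimedean local system.

\subsection{The Eichler--Shimura--Harder map}

Take $\sqrt{-D}=i\sqrt D$ and put $\tau(z)=(z-\bar z)/\sqrt{-D}$, so that $\tau(\O_K)=\Z$. Let $\mb e$ be the character of $\A_f/\widehat\Z$ with $\mb e(x)=e^{-2\pi ix}$ for $x\in\Q$. For a cuspidal representation $\Pi$ of weight $(n,n)$, let $\mc W(\Pi)$ be the Whittaker model of $\Pi_f$ for $\mb e\circ\tau$. We abbreviate $W\sm t001$ to $W(t)$.

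Hida's recipe (\cite{H94a}; see \cite[Proposition 2.3]{Lee}) attaches to $W\in\mc W(\Pi)$ a rapidly decreasing closed $2$-form $\delta(W)$, and hence a class in $H_c^2$. The map $\delta$ commutes with right translation. The components of $\delta(W)$ at $(x,y)\in\mc H_3$ are, for $0\le j\le2n+2$,
\[
G_j=y^{n+2}\sum_{\xi\in K^\times}|\xi|^2\,W\bigl(\sm\xi001g\bigr)\Bigl(\frac{-\xi}{|\xi|}\Bigr)^{n+1-j}K_{j-n-1}\Bigl(\frac{4\pi|\xi|y}{\sqrt D}\Bigr)e^{2\pi i\tau(\xi x)}.
\]

Let $\pi_0:V_{n,n}(\C)\to\C$ be the Clebsch--Gordan projection, normalized by
\begin{equation}\label{CG}
\pi_0\bigl((X_1-z_1Y_1)^n(X_2-z_2Y_2)^n\bigr)=(z_1-z_2)^n.
\end{equation}
It transforms by $\det^n$ under the diagonal $\GL_2$. It sends $X_1^{n-a}Y_1^aX_2^{n-b}Y_2^b$ to $(-1)^a\binom na^{-1}$ if $a+b=n$, and to $0$ otherwise. Substituting in Hida's formula gives
\begin{equation}\label{restricted}
\pi_0\bigl(\delta(W)|_{\mc H_2}\bigr)=\sum_{j=0}^n\binom nj(G_{2j}+G_{2j+2})\frac{dy\wedge dx}{y^2}
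=\sum_{j=0}^{n+1}\binom{n+1}jG_{2j}\frac{dy\wedge dx}{y^2}.
\end{equation}

Let $W_P\in\mc W(\Pi_P)$ be new away from $p$ and ordinary at $p$, with $W_P(1)=1$. Its $U_p$-eigenvalue is $a_p^2=a_p(\mb f_P)^2$, however $p$ decomposes in $K$. By \eqref{Up}, its component at $p$ satisfies
\begin{equation}\label{ordW}
W_{P,p}(t)=(a_p^2/p^2)^{v_p(t)}\,1_{\Z_p}(t)\qquad(t\in\Q_p^\times).
\end{equation}
Harder's description of the cohomology \cite{Har}, strong multiplicity one, and the uniqueness of new and ordinary vectors give:
\begin{equation}\label{multone}
\text{the generalized $\lambda_P$-eigenspace in $H_P\otimes\C$ is the line $\C\,\delta(W_P)$.}
\end{equation}

\begin{defn}\label{period}
Let $\widehat\delta_P$ be an $\O_P$-basis of the $\lambda_P$-eigenspace in $H_P/\text{torsion}$. Following \cite{U95}, define $u_2(P)$ by $\delta(W_P)=u_2(P)\widehat\delta_P$, and put
\[
L^\alg(P)=\frac{(k-1)!}{(-2\pi i)^k}\cdot\frac{L_{NDp}(1,\ad(\mb f_P)\otimes\alpha)}{u_2(P)}.
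\]
The subscript indicates that the Euler factors at primes dividing $NDp$ are removed.
\end{defn}

This number is finite and non-zero by \cite{GJ} and \cite{JS}.

\subsection{The special value for arbitrary Nebentype}

View $\theta=\alpha\chi\epsilon$ as a character of $\widehat\Z^\times$, and extend it to $\A_f^\times$ trivially on $\Q_{>0}$. For a neat $U'\subset\GL_2(\widehat\Z)$, let
\[
Y_\Q(U')=\GL_2^+(\Q)\backslash\bigl(\mc H_2\times\GL_2(\A_f)\bigr)/U',
\]
oriented by $dy\wedge dx$. For $W\in\mc W(\Pi)$ and $U'$ small enough, define
\[
\mc P(W)=\frac{\sqrt{-D}^{\,-n}}{[\GL_2(\widehat\Z):U']}\int_{Y_\Q(U')}\theta(\det h)|\det h|^n\,\pi_0\bigl(\delta(W)|_{\mc H_2}\bigr).
\]
This does not depend on $U'$. For $h\in\GL_2(\A_f)$ we have
\begin{equation}\label{equivariance}
\mc P(hW)=\theta(\det h)^{-1}|\det h|^{-n}\,\mc P(W).
\end{equation}

\begin{prop}\label{RS}
Put $Z(s,W)=\int_{\A_f^\times}W(t)\theta(t)|t|^{s+n-1}d^\times t$, where $\widehat\Z^\times$ has volume $1$. Then
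\[
\mc P(W)=\frac{D\zeta(2)}2\cdot\frac{(k-1)!}{(-2\pi i)^k}\Res_{s=1}Z(s,W).
\]
For $\ell\nmid NDp$, the local factor of $Z(s,W_P)$ is $(1+\ell^{-s})$ times that of $L(s,\ad(\mb f_P)\otimes\alpha)$.
\end{prop}

\begin{proof}
Write the integrand as $F\,y^{-2}dy\wedge dx$. Let $F_0(y)$ be the constant term of $F$, averaged over $h=\sm u001$ with $u\in\widehat\Z^\times$. These elements represent the connected components, all of which have the same volume. By unfolding an Eisenstein series and taking its residue, the mean value of $F$ is $\Res_{s=1}\int_0^\infty F_0(y)y^{s-2}dy$.

The constant term of \eqref{restricted} retains the terms with $\xi\in\Q^\times$. Since $\theta(-1)=(-1)^{n+1}$, the terms $\xi$ and $-\xi$ contribute equally. We use
\[
\int_0^\infty K_{2j-n-1}(ay)\,y^{s+n}dy=2^{s+n-1}a^{-s-n-1}\Gamma(\tfrac s2+j)\Gamma(\tfrac s2+n+1-j)
\]
and the Chu--Vandermonde identity
\[
\sum_{j=0}^{n+1}\binom{n+1}j\Gamma(\tfrac s2+j)\Gamma(\tfrac s2+n+1-j)=\frac{\Gamma(\frac s2)^2\Gamma(s+n+1)}{\Gamma(s)}.
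\]
They show that the mean value is
\[
(-1)^{n+1}\frac\pi2(n+1)!\Bigl(\frac{\sqrt D}{2\pi}\Bigr)^{n+2}\Res_{s=1}Z(s,W).
\]
The volume of $Y_\Q(U')$ is $\frac\pi6[\GL_2(\widehat\Z):U']$, and the first claim follows.

Let $A,B$ be the roots of the Hecke polynomial of $\mb f_P$ at $\ell$, and put $T=\alpha(\ell)\ell^{-s}/AB$. The local factor is $\sum_ja(\ell^j\O_K)T^j$, where $a(\cdot)$ denotes the Hecke eigenvalues of $\Pi_P$. This equals
\[
\frac{1+ABT}{(1-A^2T)(1-ABT)(1-B^2T)}\quad\text{or}\quad\frac1{(1-A^2T)(1-B^2T)},
\]
according as $\ell$ is split or inert. This is the second claim.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic interpolation of the evaluation map}\label{3}

\subsection{Measures and specialization}

Let $A$ be a complete Noetherian local $\O$-algebra with finite residue field $\F$, and let $\nu:\O_{K,p}^\times\to A^\times$ be a continuous character. Let $\mc D_\nu$ be the module of $A$-valued measures on $\O_{K,p}$, with $\Sigma_0(p)$ acting by
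\[
(\gamma\mu)(\varphi)=\int\nu(cz+d)\,\varphi\Bigl(\frac{az+b}{cz+d}\Bigr)d\mu(z).
\]
For $\nu(z)=\kappa(z\bar z)$ and $A=\I$ we write $\mc D$, and we put $\mc D_P=\mc D\otimes_\I\O_P$. The map
\[
\rho_P:\mc D_P\to V_P,\qquad\mu\mapsto\int(X_1-zY_1)^n(X_2-\bar zY_2)^nd\mu(z)
\]
is $\Sigma_0(p^r)$-equivariant. The next lemma is a form of Hida's control theorem \cite{H94b}. We recall the proof to show that it needs no condition on $p$.

\begin{lem}\label{control}
The complex $eR\Gamma_c(Y,\mc D_\nu)$ is represented by finite free $A$-modules in degrees $1$ and $2$, compatibly with finite base change. The map $\rho_P$ induces an isomorphism on ordinary cohomology. In particular, $\mb H=eH_c^2(Y,\mc D)$ is finite over $\I$, and $\mb H\otimes_\I\O_P\simeq H_P$.
\end{lem}

\begin{proof}
A triangulation of the Borel--Serre compactification computes $R\Gamma_c$ by a bounded complex of finite sums of copies of the coefficients. The operator $U_p$ lifts to this complex, functorially in the coefficients. The module $\mc D_\nu$ is pro-free over $A$. It is the limit of the finite $\Sigma_0(p)$-modules $(A/\mf m_A^j)[\O_{K,p}/p^m]$, with $m$ large in terms of $j$. So $e$ cuts out a complex of pro-free modules, compatibly with base change. By Nakayama's lemma we may work over $\F$.

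Both coefficient modules then map onto the character $\bar\nu(d)$: the first by total mass, the second by the coefficient of $X_1^nX_2^n$. These maps are compatible with $\rho_P$. The matrices $\sm{p^m}b01$ kill their kernels in $\F[\O_{K,p}/p^m]$ and in $V_{n,n}(\F)$. Hence both maps are isomorphisms on ordinary cohomology. For the character $\bar\nu(d)$, the operator $U_p^{r-1}$ lowers the level from $Y_r$ to $Y$. This proves finiteness and the assertion on $\rho_P$.

Finally $H^0_c=0$. The operator $U_p$ is zero on $H_c^3(Y,\bar\nu)$, because it involves pullback to a connected covering of degree $p^2$ of each component.
\end{proof}

The same proof applies to other neat tame levels and to non-parallel weights $V_{n_1,n_2}$.

\subsection{The evaluation map}

Define $\btheta:\A_f^\times/\Q_{>0}\to\I^\times$ by $\btheta(u)=\alpha\chi(u)\kappa(u_p)$ for $u\in\widehat\Z^\times$. Its specialization at $P$ is $t\mapsto\theta(t)(t_p|t|)^n$. Define $\varphi:\O_{K,p}\to\I$ by
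\[
\varphi(z)=\alpha_p\kappa(\tau(z))\ \text{ if }\tau(z)\in\Z_p^\times,\qquad\varphi(z)=0\ \text{ otherwise}.
\]
For $u=\sm abcd\in\GL_2(\Z_p)\cap\Sigma_0(p)$ we have $\tau(uz)=\det(u)\tau(z)/N_{K/\Q}(cz+d)$. Since $\alpha_p$ is trivial on norms of units,
\begin{equation}\label{phi}
(u\mu)(\varphi)=\btheta(\det u)\,\mu(\varphi).
\end{equation}

Let $N_0$ be the prime-to-$p$ part of $ND$, and choose $z_0\in\O_K$ with $\tau(z_0)=1$. For $0\le a<N_0$, let $n_a$ equal $\sm1{az_0/N_0}01$ at the places dividing $N_0$, and $1$ elsewhere. Fourier inversion gives $b_a\in\O$ such that
\begin{equation}\label{tame}
\sum_ab_ae^{-2\pi iat/N_0}=\begin{cases}\chi_\alpha(t)^{-1}&\text{if }(t,N_0)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $U_\Q\subset\GL_2(\widehat\Z)$ consist of the matrices that are trivial modulo $N_0^3\ell_0$ and upper triangular modulo $p$. Then $h\mapsto hn_a$ defines a proper map $\iota_a:Y_\Q(U_\Q)\to Y$. By \eqref{phi}, the rule $\mu\mapsto\btheta(\det h)\mu(\varphi)$ maps $\iota_a^*\mc D$ to the constant sheaf $\I$.

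\begin{defn}
Put $C=\frac D2\,\#\GL_2(\Z/N_0^3\ell_0)\prod_{\ell\mid N_0}(1+\ell^{-1})^{-1}\in\Z$. The evaluation map is
\[
\LL:\mb H\to C^{-1}\I,\qquad\LL(\Phi)=C^{-1}\sum_ab_a\int_{Y_\Q(U_\Q)}\btheta(\det h)\,(\iota_a^*\Phi)(\varphi).
\]
Its specialization to $H_P$ is denoted $\LL_P$.
\end{defn}

Note that $C$ is a $p$-adic unit under (H1).

\section{The interpolation formula}\label{4}

We show that $\LL_P$ is the period of an explicit vector. Write $\theta_p=\alpha_p\epsilon$, extended by zero from $\Z_p^\times$ to $\Z_p$.

\begin{lem}\label{translate}
Let $\Pi$ be cuspidal, and let $W\in\mc W(\Pi)$ satisfy $\delta(W)\in H_P\otimes\C$ and $U_pW=uW$. Then
\[
\LL_P(\delta(W))=\frac{[\GL_2(\widehat\Z):U_\Q]}C\,\mc P(W'),\qquad
W'=u^{-r}\sum_a\sum_{b\in\O_{K,p}/p^r}b_a\,\theta_p(\tau(b))\,n_a\gamma_bW.
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the ordinary class with $\rho_P\Phi=\delta(W)$. Then $\Phi=u^{-r}U_p^r\Phi$. Pull back to a finite covering on which each term of \eqref{Up} is defined. The measure $\gamma_b\mu$ is supported on $b+p^r\O_{K,p}$, where $P\varphi(z)=\theta_p(\tau(b))\tau(z)^n$. So \eqref{CG} gives
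\[
(\gamma_b\mu)(P\varphi)=\theta_p(\tau(b))\sqrt{-D}^{\,-n}\,\pi_0(\gamma_b\rho_P\mu).
\]
In the archimedean local system, $\gamma_b\phi(g\gamma_b)$ becomes the right translate by $\gamma_b$, and $\pi_0$ acquires the factor $\det(h_p)^{-n}$. This factor turns $P\btheta(\det h)$ into $\theta(\det h)|\det h|^n$, as in the definition of $\mc P$.
\end{proof}

\begin{thm}\label{formula}
For every arithmetic point $P$ we have $\LL_P(\widehat\delta_P)=\mc E(P)L^\alg(P)\ne0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{translate} to $W_P$, and compute the local factors of $Z(s,W')$. At a prime dividing $N_0$, the function $W_P(t)$ is supported on integral $t$ and equals $1$ on units. By \eqref{tame}, the product of the factors at these primes is $1$.

At $p$, we have $(\gamma_bW)(t)=\mb e(t\tau(b))W(p^rt)$ for $t\in\Q_p^\times$. Each class modulo $p^r$ equals $\tau(b)$ for $p^r$ values of $b$. Thus \eqref{ordW} gives
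\[
W'_p(t)=(a_p^2/p^2)^{v_p(t)}\,\widehat\theta_p(t),\qquad\widehat\theta_p(t)=\int_{\Z_p^\times}\theta_p(x)\mb e(tx)\,dx.
\]
The value of $\theta$ at $p\in\Q_p^\times$ is $\chi_\alpha(p)^{-1}$. So the local factor at $s=1$ is
\[
Z_p=\sum_{j\in\Z}(p\beta_P)^{-j}\int_{\Z_p^\times}\theta_p(u)\widehat\theta_p(p^ju)\,d^\times u.
\]
The sum converges, since $\beta_P$ has complex absolute value $1$ or $p$.

If $c=0$, the integral is $1-p^{-1}$ for $j\ge0$, is $-p^{-1}$ for $j=-1$, and vanishes otherwise. If $c>0$, it vanishes unless $j=-c$, where it is $p^{-c}$ times the Gauss sum in $\mc E(P)$. In both cases $Z_p=\mc E(P)/p$. Proposition \ref{RS} now gives
\[
\zeta(2)\Res_{s=1}Z(s,W')=\frac{\mc E(P)}{p+1}\prod_{\ell\mid N_0}(1+\ell^{-1})^{-1}\,L_{NDp}(1,\ad(\mb f_P)\otimes\alpha).
\]
Since $[\GL_2(\widehat\Z):U_\Q]=(p+1)\,\#\GL_2(\Z/N_0^3\ell_0)$, the formula follows. Finally $\mc E(P)\ne0$, because $v_p(\beta_P)>0$.
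\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function and its error terms}\label{5}

\subsection{Eigenclasses}

Let $\mc V$ be the $\lambda$-eigenspace in $\mb H\otimes\Frac(\I)$. Let $\I_{(P)}$ be the localization of $\I$ at $\ker P$, which is a discrete valuation ring.

\begin{lem}\label{line}
The space $\mc V$ is a line. For every arithmetic $P$, the module $(\mb H\otimes\I_{(P)})[\lambda]$ is free of rank one and specializes onto the line spanned by $\widehat\delta_P$. Its image in $\mc V$ contains $(\mb H/\mathrm{torsion})[\lambda]$.
\end{lem}

\begin{proof}
The eigenspace is the kernel of a map $\mb H\to\mb H^m$ given by finitely many Hecke operators. After inverting $p$, its formation commutes with specialization at all but finitely many $P$. So \eqref{multone} gives $\dim\mc V=1$.

Over the completion of $\I_{(P)}$, the module $\mb H$ is the direct sum of its localizations at the maximal ideals of the Hecke algebra. The summand belonging to $\lambda_P$ is cyclic, by \eqref{multone} and Nakayama's lemma. It contains the eigenspace, which has rank one. Hence it is free of rank one and equal to the eigenspace. The assertions follow by faithful flatness.
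\end{proof}

\begin{defn}
A class $\mc F\in\mc V$ is \emph{regular} at $P$ if it lies in $(\mb H\otimes\I_{(P)})[\lambda]$. Its error term is then defined by $\mc F(P)=c_P(\mc F)\widehat\delta_P$.
\end{defn}

For such a class, Theorem \ref{formula} gives
\begin{equation}\label{basic}
\LL(\mc F)(P)=c_P(\mc F)\,\mc E(P)L^\alg(P).
\end{equation}
It remains to choose $\mc F$.

\subsection{Control of the error terms}

The following is a variant of Gauss's lemma on contents.

\begin{lem}\label{generic}
For each $m$ there are roots of unity $\zeta_1,\dots,\zeta_m$ of order prime to $p$ such that
\[
v_p\Bigl(\sum\zeta_ix_i\Bigr)=\min_iv_p(x_i)
\]
for every arithmetic point $P$ and all $x_1,\dots,x_m\in\Frac(\O_P)$.
\end{lem}

\begin{proof}
The ring $P(\Lambda)$ lies in $\Frac(\O)(\mu_{p^\infty})$, whose residue field is finite. The degree of $\Frac(\O_P)$ over $\Frac(P(\Lambda))$ is at most the rank of $\I$ over $\Lambda$. So a single finite field $\F'$ contains the residue fields of all the $\O_P$. Choose $\zeta_i$ whose reductions are linearly independent over $\F'$. After dividing by an $x_i$ of least valuation, the sum has non-zero reduction.
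\end{proof}

We call $\sum\zeta_ig_i$ a \emph{general element} of an $\I$-module with generators $g_1,\dots,g_m$. Forming it requires an unramified extension of $\O$. Such an extension keeps $\I$ a normal domain and does not change the periods.

\begin{prop}\label{bounded}
A general element $\mc F_1$ of $E=(\mb H/\mathrm{torsion})[\lambda]$ is regular at every arithmetic point. Its error terms are non-zero and have bounded valuation.
\end{prop}

\begin{proof}
Let $\mc G_i$ be the generators of $E$. By Lemmas \ref{line} and \ref{generic}, $v_p(c_P(\mc F_1))=\min_iv_p(c_P(\mc G_i))$, and this is finite. It is non-negative unless $P$ is one of the finitely many arithmetic points in the support of the torsion of $\mb H$.

Let $\mf c$ be the ideal generated by all $\phi(\mc G_i)$ with $\phi\in\Hom_\I(\mb H,\I)$. At each height one prime, $E$ is a non-zero saturated submodule of a free module over a discrete valuation ring. So no height one prime contains $\mf c$. As $\I$ is local of dimension two, $p^j\in\mf c$ for some $j$.

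Each $\phi$ specializes to a map $\phi_P:H_P\to\O_P$, and $P(\phi(\mc G_i))=c_P(\mc G_i)\phi_P(\widehat\delta_P)$. Therefore $\min_iv_p(c_P(\mc G_i))\le j$ for every $P$.
\end{proof}

Let $d$ be the rank of $\mb H$. Let $\mc J$ be the set of arithmetic points at which $H_P$ has rank greater than $d$. It is finite, because its points kill the non-zero ideal $\Fitt_d(\mb H)$.

\begin{prop}\label{units}
There is $\mc F\in\mc V$, regular at every arithmetic point, such that $c_P(\mc F)\ne0$ for all $P$ and $c_P(\mc F)$ is a unit for $P\notin\mc J$.
\end{prop}

\begin{proof}
Let $\mc F_0$ be a general element of $\mb H[\lambda]$. By Lemmas \ref{line} and \ref{generic}, $c_P(\mc F_0)$ is non-zero for all $P$. Enlarging $\O$ once more, choose general elements
\[
a\in\Fitt_{d-1}(\mb H/\I\mc F_0),\qquad b\in\Fitt_d(\mb H).
\]

Let $P\notin\mc J$. Fitting ideals commute with base change. So $P(b)$ generates the order ideal of the torsion in $H_P$, and $P(a)$ generates that of the torsion in $H_P/\O_P\mc F_0(P)$. The class $\mc F_0(P)$ is not torsion, and modulo torsion it is $c_P(\mc F_0)$ times a primitive vector. Hence there is an exact sequence
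\[
0\to(H_P)_{\mathrm{tors}}\to\bigl(H_P/\O_P\mc F_0(P)\bigr)_{\mathrm{tors}}\to\O_P/c_P(\mc F_0)\to0.
\]
It gives $P(a)\sim P(b)c_P(\mc F_0)$. Thus $\mc F=(b/a)\mc F_0$ has unit error terms outside $\mc J$.

Write $\mc F=h\mc F_1$ with $h\in\Frac(\I)$. By Proposition \ref{bounded}, $v_p(h(P))$ is bounded for $P\notin\mc J$. Every arithmetic point of weight $(n,\epsilon)$ is a limit of arithmetic points of weights $(n+2(p-1)p^j,\epsilon)$, since $\I$ is finite flat over $\Lambda$. So $h$ has neither a zero nor a pole at a point of $\mc J$.
\end{proof}

\subsection{Construction of the \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

\begin{proof}[Proof of the Main Theorem]
By \eqref{basic}, $\mc L=\LL(\mc F)$ satisfies (1), and $\LL(C\mc F_1)\in\I$ satisfies (3).

For (2), note that $\mc L$ is regular and non-zero at any arithmetic point $P_0$. For arithmetic $P\ne P_0$ close to $P_0$ we therefore have
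\[
|\mc E(P)L^\alg(P)|_p=|\mc L(P)|_p=|\mc L(P_0)|_p=|c_{P_0}|_p\,|\mc E(P_0)L^\alg(P_0)|_p.
\]
So $c_{P_0}$ is a unit exactly when $|\mc EL^\alg|_p$ is constant near $P_0$. The same argument applies to any function satisfying (1).
\end{proof}

\section{The main conjecture}\label{6}

We assume (H1)--(H4) from now on.

\subsection{Two-variable cohomology}

Let $\Lambda_K=\Lambda[[w]]$. Identify $\O[[w]]$ with $\O[[1+p\Z_p]]$, and let $[\,\cdot\,]:\Z_p^\times\to\O[[w]]^\times$ be the resulting character. On $\O_{K,p}^\times=\Z_p^\times\times\Z_p^\times$ put $\nu(a,b)=\kappa(ab)[a/b]$. Define
\[
\mb M=eH^2_c(Y,\mc D_\nu)^\Delta_{\mf m},\qquad\mb M_\I=\mb M\otimes_\Lambda\I,
\]
where $\mf m$ is the maximal ideal given by $\lambda$ and by $U_v\equiv a_p(\mb f)$ for $v\mid p$. By Lemma \ref{control}, $\mb M_\I/w$ is a direct summand of $\mb H$. So $\LL$ defines a map $\mb M_\I\to\I$.

We normalize Galois representations by geometric Frobenius, so that $\rho_{\mb f}|_{G_{\Q_p}}$ has an unramified subrepresentation of rank one. A deformation is \emph{ordinary} if this line lifts to an unramified line at each place above $p$. Let $R$ be the universal ring of ordinary deformations of $\bar\rho|_{G_K}$ unramified outside $\Sigma$.

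By (H1), the pro-$p$ part of the ray class group of conductor $NDp^\infty$ is $1+p\O_{K,p}$. Hence the centre acts on $\mb M$ by a $\Lambda_K$-valued character. Its twist by the inverse cyclotomic character is the universal deformation of $\det\bar\rho|_{G_K}$. The determinant thus makes $R$ a $\Lambda_K$-algebra.

\begin{prop}\label{free}
The module $\mb M$ is free of rank one over $R$, with traces of Frobenius acting as the $T_v$. Moreover $R\simeq\Lambda_K[[x_1,\dots,x_{q-1}]]/(y_1,\dots,y_q)$ for a regular sequence $y_1,\dots,y_q$.
\end{prop}

This is the expected output of the method of Calegari and Geraghty \cite{CG}; compare \cite{KT} and \cite{TU24}. Those papers assume conjectures on Galois representations. We therefore deduce the case we need from known results.

\subsection{Proof of Proposition \ref{free}}

A \emph{Taylor--Wiles set} $Q$ consists of both primes above each of finitely many primes $\ell\equiv1\pmod p$, split in $K$ and prime to $ND\ell_0$, at which Frobenius has distinct eigenvalues on $\bar\rho$. Let $R_Q$ be defined as $R$, but allowing ramification at $Q$ with unramified determinant. Let $\Delta_Q$ be the $p$-part of $\prod_{v\in Q}(\O_K/v)^\times$.

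Define $\mb M_Q$ as $\mb M$, with the following changes at each $v\in Q$. The level is the kernel of $a/d:U_0(v)\to\Delta_Q$, and we localize at one eigenvalue of $U_v$. As usual \cite[\S6]{KT}, the $\Delta_Q$-coinvariants of $\mb M_Q$ are $\mb M$.

By Lemma \ref{control}, $\mb M_Q$ is the cokernel of a two-term complex of free $\Lambda_K[\Delta_Q]$-modules. In a non-parallel classical weight there is no non-Eisenstein rational cohomology \cite{Har}. So the two terms have equal rank, and $\mb M$ is $\Lambda_K$-torsion.

At $v\in Q$ the universal deformation is a sum of two characters. Let $1+y_v$ and $1+y_v'=(1+y_v)^{-1}$ be their values on a generator of tame inertia. Let $1+s_v$ be the corresponding element of $\Delta_Q$.

\begin{lem}\label{galois}
There is a $\Lambda_K$-linear action of $R_Q$ on $\mb M_Q$ in which traces of Frobenius act as the $T_v$. For $v\in Q$, the operator $(s_v-y_v)(s_v-y_v')$ is nilpotent, of order bounded independently of $Q$.
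\end{lem}

\begin{proof}
It suffices to treat the finite quotients of $\mb M_Q$. Each is a quotient of $eH^2(Y',\O/p^m)_{\mf m}$, where $Y'$ has level upper unipotent modulo $p^b$ at $p$, for some $b\ge m$. Let $A$ be the Hecke algebra of such a quotient.

Since $p$ splits in $K$ and $\mf m$ is non-Eisenstein, \cite[Theorem 1.1.6]{CGH} gives $\rho:G_K\to\GL_2(A)$ with the expected characteristic polynomials. It is unramified outside $\Sigma$, $Q$ and $\ell_0$. Varying $\ell_0$ shows that it is unramified at $\ell_0$.

By \cite[Theorem 3.1.1]{ACC}, the characteristic polynomials of inertia at $v\in Q$ are given by the diamond operators, modulo an ideal whose nilpotence order is bounded independently of the level. Evaluating such a polynomial at $1+s_v$ gives the last assertion.

It remains to show that $\rho$ is ordinary at $v\mid p$. We follow \cite[\S5.4]{ACC}, where no nilpotent ideal is needed once $\rho$ exists over $A$. Put $\rho'=\rho^{c,\vee}(-3)$, where $c$ is complex conjugation. By (H3), there is a Frobenius lift $g_0\in G_{K_v}$ with distinct eigenvalues on $\bar\rho$. By (H2), the same holds at some good prime $l\equiv1\pmod p$ split in $K$. Twist by a Dirichlet character of large prime order that is unramified and non-trivial at $p$ and $l$. Then $\bar\rho\oplus\bar\rho'$ has four distinct eigenvalues at $g_0$ and at $l$. In particular it is decomposed generic.

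Let $\widetilde Y$ be a locally symmetric space for $\mathrm U(2,2)$ whose level induces that of $Y'$ on the Siegel Levi subgroup. Let $\widetilde{\mf m}$ be the pullback of $\mf m$ by the Satake map; it corresponds to $\bar\rho\oplus\bar\rho'$. Choose a dominant weight $\widetilde\mu$ with infinitesimal character $m_1>\dots>m_4$ such that $m_1-m_2\ne m_3-m_4$. This inequality says that every Levi weight obtained from $\widetilde\mu$ by a Kostant representative is non-parallel. Let $\mu$ be such a weight, for a representative of length two. Congruence conditions on the $m_i$ ensure that $\mu\equiv0\pmod{(p-1)p^m}$. By independence of weight, $A$ is then a quotient of the Hecke algebra of $eH^2(Y',V_\mu)_{\mf m}$.

The operators at $p$ define characters $\chi_1,\chi_2$ and $\psi_1,\dots,\psi_4$ of $G_{K_v}$, with values in the ordinary Hecke algebras of the two groups. Before twisting, $\chi_1$ is unramified over $A$ with Frobenius value $U_v$, and $\chi_1\chi_2=\det\rho$. We use three facts.
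\begin{enumerate}[label=(\roman*)]
\item The Satake map induces a homomorphism from the Hecke algebra of $eH^4(\partial\widetilde Y,V_{\widetilde\mu})_{\widetilde{\mf m}}$ to that of $eH^2(Y',V_\mu)_{\mf m}$. It sends $(\psi_j)$ to a shuffle of $(\chi_1,\chi_2)$ with the analogous pair for $\rho'$ \cite[Theorem 5.4.3 and proof of Proposition 5.4.18]{ACC}.
\item The module $H^4(\widetilde Y,V_{\widetilde\mu})_{\widetilde{\mf m}}$ is torsion-free and surjects onto the boundary cohomology. This follows from the vanishing theorem of \cite{CS}, in the form \cite[Theorem 1.3]{Kos} that allows imaginary quadratic fields.
\item The Hecke algebra of $eH^4(\widetilde Y,V_{\widetilde\mu})_{\widetilde{\mf m}}[1/p]$ is a product of fields. Each of its eigensystems has a Galois representation that is upper triangular at $v$ with diagonal $(\psi_j)$ \cite[Theorems 2.3.3 and 2.4.11, and proof of Proposition 5.4.18]{ACC}.
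\end{enumerate}
By (ii) and (iii), the integral Hecke algebra of $\widetilde Y$ is reduced. It carries a trace that vanishes on $g\prod_j(g_j-\psi_j(g_j))$ for all $g\in G_K$ and $g_j\in G_{K_v}$. By (i) and (ii), this trace maps to $\tr\rho+\tr\rho'$. The representations $\bar\rho,\bar\rho'$ are absolutely irreducible and distinct, so $A[G_K]\to M_2(A)^2$ is onto. Hence
\[
\prod_{j=1}^4\bigl(\rho(g_j)-\psi_j(g_j)\bigr)=0.
\]

First take every $g_j=g_0$. The two factors belonging to $\rho'$ are invertible. So $\rho(g_0)$ has an eigenbasis $e_1,e_2$ with eigenvalues $\chi_1(g_0),\chi_2(g_0)$. Next let the element in the factor of $\chi_1$ be an arbitrary $g\in G_{K_v}$, and apply the product to $e_1$. The factors on its left are invertible, and those on its right multiply $e_1$ by units. Therefore $\rho(g)e_1=\chi_1(g)e_1$. Undoing the twist shows that $\rho$ is ordinary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
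By (H2), for each $m$ there is a Taylor--Wiles set $Q_m$ that kills the dual Selmer group, with norms $\equiv1\pmod{p^m}$ and with cardinality $q$ independent of $m$. In the Greenberg--Wiles formula, each $v\in Q_m$ contributes $1$. Each $v\mid p$ contributes $1$ by (H3), each $v\mid ND$ contributes $0$ by (H4), and the complex place contributes $-3$. So $R_{Q_m}$ is a quotient of $R_\infty=\Lambda_K[[x_1,\dots,x_{q-1}]]$.

Put $S_\infty=\Lambda_K[[s_1,\dots,s_q]]$. Patch along a subsequence as in \cite{CG}, arranging also that lifts of the $y_v$ to $R_\infty$ converge. We obtain:
\begin{itemize}
\item an $S_\infty$-module $\mb M_\infty$ with a square presentation and a commuting action of $R_\infty$;
\item a surjection $R_\infty\to R$ and an $R_\infty$-linear isomorphism $\mb M_\infty/(s)\simeq\mb M$;
\item elements $y_1,\dots,y_q$ of $\ker(R_\infty\to R)$ with $(s_i-y_i)(s_i-y_i')$ nilpotent on $\mb M_\infty$.
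\end{itemize}
Let $T$ be the algebra generated by $R_\infty$ and $S_\infty$ in $\End(\mb M_\infty)$. By the last property, $T$ is finite over $R_\infty$. Since $\dim R_\infty=\dim S_\infty-1$, the module $\mb M_\infty$ is $S_\infty$-torsion. So its square presentation is injective, and its depth is $\dim R_\infty$. By the Auslander--Buchsbaum formula, it is free over $R_\infty$.

In any domain quotient of $T$, the element $s_i$ equals $y_i$ or $y'_i$, and so is a unit multiple of $y_i$. It follows that
\[
\dim R_\infty/(y)=\dim\mb M\le2=\dim R_\infty-q.
\]
Thus $(y)$ and $(s)$ are regular sequences on $\mb M_\infty$.

Consider the surjection $\mb M_\infty/(y)\to\mb M_\infty/(s)$. At a minimal prime of $R_\infty/(y)$, the lengths of the two sides are Koszul Euler characteristics. These are additive, and they agree on each domain quotient of $T$. So the lengths are equal. The source has no embedded primes, and hence the surjection is an isomorphism.

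Therefore $\mb M$ is free over $R_\infty/(y)$, and this ring equals $R$. The rank is one by \eqref{multone}.
\end{proof}

\subsection{The characteristic ideal}\label{proof-mc}

Complex conjugation acts $\Lambda$-linearly on $R$. Let $J$ be the ideal generated by the elements $r-c(r)$. Since $p$ is odd, a $c$-invariant deformation extends uniquely to a deformation of $\bar\rho$ on $G_\Q$. So $R/J$ is the ordinary deformation ring over $\Q$. It is a Hida Hecke algebra, and a finite flat complete intersection over $\Lambda$ \cite{Wiles,TW,Dia}.

Put $R_\I=R\otimes_\Lambda\I$ and $B=(R/J)\otimes_\Lambda\I$. Let $\wp$ be the kernel of the map $\lambda:R_\I\to\I$ given by $\rho_{\mb f}$. Since $R$ is generated by traces, $\mb M_\I[\lambda]=\mb M_\I[\wp]$. Fix an $R$-basis $m_0$ of $\mb M$.

\begin{lem}\label{cotangent}
We have $\wp/\wp^2\simeq(\Omega_{B/\I}\otimes_\lambda\I)\oplus X$.
\end{lem}

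\begin{proof}
Decompose under $c$. The invariant part is the first summand. The anti-invariant part is dual to the group of anti-invariant derivations $R\to\I^\vee$.

These derivations are the classes in $H^1(G_{\Q,\Sigma},\End(\rho_{\mb f})\otimes\alpha\otimes\I^\vee)$ that are represented at $p$ by an upper triangular cocycle with unramified upper left entry. This entry is well defined by (H3). Write $\End=\ad\oplus1$. By (H1) and class field theory, restriction to inertia at $p$ is an isomorphism
\[
H^1(G_{\Q,\Sigma},\alpha\otimes\I^\vee)\simeq\Hom(\Z_p^\times,\I^\vee).
\]
So for each class in $\Sel$, exactly one scalar class makes the upper left entry unramified. Projection to $\ad$ thus identifies the group with $\Sel$.
\end{proof}

\begin{lem}\label{factors}
The linear form $r\mapsto\LL(rm_0)$ on $R_\I$ factors through $B$.
\end{lem}

\begin{proof}
By Chebotarev's theorem, $J$ is generated by the $T_v-T_{\bar v}$ for good split primes $\ell=v\bar v$. Arithmetic points are Zariski dense. So it suffices to show that $\LL_P\circ(T_v-T_{\bar v})$ vanishes on $\mb M_P=(\mb M_\I/w)\otimes_\I\O_P$.

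The space $\mb M_P\otimes\C$ is spanned by cuspidal classes $\delta(W)$ as in Lemma \ref{translate}. The representations $\Pi$ that occur all have the central character of $\Pi_P$. At $v$ this character is $\omega_v=\theta^{-1}|\cdot|^{-n}$. If $\mc P$ is non-zero on $\Pi$, then \eqref{equivariance} gives $\Pi_{\bar v}\simeq\Pi_v^\vee\otimes\omega_v\simeq\Pi_v$. Hence $T_v=T_{\bar v}$ on $\Pi$.
\end{proof}

We use the following fact \cite{Wie}. Suppose that $y=Az$, where $y$ and $z$ are regular sequences of the same length in a Noetherian local ring $S$. Then the annihilator of $(z)$ in $S/(y)$ is free of rank one over $S/(z)$, with basis $\det A$.

Apply this to Proposition \ref{free}, with $z=(w,x_i-\lambda(x_i))$. The sequence $y$ stays regular because $\I$ is free over $\Lambda$. We find that $\mb M_\I[\lambda]$ is free over $\I$, with basis $\mc F^\sharp=\det(A)m_0$. Also $\lambda(A)$ is a presentation matrix of $\wp/\wp^2$.

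\begin{defn}
Put $\mc L^\sharp=\LL(\mc F^\sharp)\in\I$.
\end{defn}

In the same way $B[\wp]=\I b$, where $\lambda(b)$ generates $\Fitt(\Omega_{B/\I}\otimes\I)$. By Tate's theorem \cite[Appendix]{MR}, $\Hom_\I(B,\I)$ has a $B$-basis $\phi$ with $\phi(b)=1$.

By \eqref{multone}, the Hecke algebra of $\mb M_P[1/p]$ has an idempotent $\pr_P$ projecting onto the $\lambda_P$-line. The congruence numbers are defined by
\[
\widehat\delta_P=\eta_K(P)\,\pr_Pm_0,\qquad b(P)=\eta_\Q(P)\,\pr_P.
\]
So $\eta_\Q(P)=P(\lambda(b))\ne0$. The element $\eta_K(P)\pr_P$ is integral in the Hecke algebra of $\mb M_P/\text{torsion}$, and this algebra maps onto $B\otimes_\I\O_P$. Hence
\begin{equation}\label{divides}
\eta_\Q(P)\mid\eta_K(P).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mc}]
The image of $\det A$ in $B$ is killed by $\wp$, so it equals $gb$ for some $g\in\I$. Then $\lambda(\det A)=g\lambda(b)$. By Lemma \ref{cotangent}, $\Fitt(X)=(g)$. A principal Fitting ideal is the characteristic ideal, so $\chr(X)=(g)$.

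By Lemma \ref{factors}, there is $t\in B$ with $\LL(rm_0)=\phi(tr)$ for all $r$. Put $\mb t=\lambda(t)$. Then
\[
\mc L^\sharp=\phi(tgb)=\mb t\,g.
\]
Specializing at $P$ gives
\begin{equation}\label{projected}
\LL_P(\pr_Pm_0)=P(\mb t)/\eta_\Q(P),\qquad\mc F^\sharp(P)=P(g)\,\eta_\Q(P)\,\pr_Pm_0.
\end{equation}
Together with Theorem \ref{formula}, this proves \eqref{exact} and shows that $P(\mb t)\ne0$. By \eqref{divides}, $P(\mb t)$ divides $\mc E(P)L^\alg(P)$. This settles case (b).

Now suppose that $\mb f_P$ is the ordinary stabilization of a newform $f$ of level $N$. Let $W^\new$ be the normalized new vector of its base change. Then
\begin{equation}\label{stabilize}
\begin{gathered}
eW^\new=(1-\beta_P)^{-2}W_P,\\
\mc E(P)L_{NDp}(1,\ad(f)\otimes\alpha)=(p-1)(1-\beta_P)(1-\beta_P/p)\,L_{ND}(1,\ad(f)\otimes\alpha).
\end{gathered}
\end{equation}
The factors $1-\beta_P$ and $1-\beta_P/p$ are units; for $k=2$ this uses (H3). The Euler factors at primes dividing $ND$ are units by (H4).

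In case (a), hypothesis (H4) forces $\bar\rho$ to ramify at each prime dividing $N$. Also, an odd number of these primes are inert in $K$. With (H1), (H2) and $k<p$, these are the hypotheses of the imaginary quadratic theorem of Tilouine and Urban \cite[\S1]{TU22}. It states that
\[
\frac{(k-1)!\,L(1,\ad(f)\otimes\alpha)}{(2\pi)^ku_2^\circ}\sim\frac{\eta_K^\circ}{\eta_\Q^\circ}.
\]
Here $\circ$ marks the period and the congruence numbers at level $N$. By Poincar\'e duality, $\eta_K^\circ$ is the same in degrees one and two.

By (H3) and (H4), the deformations classified by $B\otimes\O_P$ are minimal. So this ring is the local Hecke algebra of level $N$, and $\eta_\Q^\circ\sim\eta_\Q(P)$.

Choose an integral class of level $N$ whose projection to the eigenline is $\delta(W^\new)/(u_2^\circ\eta_K^\circ)$. Let $m\in\mb M_P$ be the projection of its pullback. Theorem \ref{formula} and \eqref{stabilize} give $\LL_P(\pr_Pm)\sim1/\eta_\Q(P)$. By \eqref{projected}, this number is an integral multiple of $P(\mb t)/\eta_\Q(P)$. So $P(\mb t)$ is a unit, and hence so is $\mb t$.
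\end{proof}

\begin{proof}[Proof of Corollary \ref{almost-all}]
For large split $p$, (H1) is clear and (H2) holds by \cite{Rib}. So does (H3), because the ratio is $\omega^{\pm(k-1)}$ on inertia.

For (H4) we argue as in \cite{Wes}. Let $q_v$ be the norm of $v$. If the monodromy at $v$ is zero, the Frobenius eigenvalues on $(\ad\rho_f(1))^{I_v}$ are fixed algebraic numbers different from $1$. Otherwise, level lowering shows that the monodromy stays non-zero modulo almost all primes. An invariant vector then forces $q_v^2\equiv1\pmod p$. In both cases (H4) holds for large $p$.

Choose $u\in\C^\times$ such that $\delta(W^\new)/u$ is a class over a number field. Proposition \ref{RS}, applied to $\sum_ab_an_aW^\new$, shows that
\[
\frac{(k-1)!\,L_{ND}(1,\ad(f)\otimes\alpha)}{(-2\pi i)^ku}
\]
is a non-zero algebraic number. At almost all primes this number is a unit and the class is integral. For these primes, \eqref{stabilize} shows that $u_2(P)/u$ is integral and that $\mc E(P)L^\alg(P)\sim u/u_2(P)$. But $\mc E(P)L^\alg(P)$ is integral by \eqref{exact} and \eqref{divides}. So it is a unit, and case (b) of Theorem \ref{mc} applies.
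\end{proof}

\end{document}
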